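\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On lower densities and Sobolev functions\\ under a $(1,p)$-Poincar\'e inequality
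\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 46E36, 28A75
\hfill \break {\it Keywords\,}: Newton-Sobolev function, Poincar\'e inequality, strong boundary,
zero boundary values, removability, integralgeometric measure
}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work in complete doubling metric measure spaces that support a $(1,p)$-Poincar\'e inequality for some
$p>1$, but possibly not for $p=1$. We show that the Sobolev regularity of a measurable function is decided
by one sequence of scales at each point, even if a fixed proportion of every ball is disregarded.
This yields the Swanson--Ziemer theorem and a capacitary removability theorem in such spaces.
We also show that Federer's integralgeometric criterion for finite perimeter has no version with lower densities.
\end{abstract}

\section{Introduction}

Sobolev regularity can often be read off from pointwise information.
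Swanson and Ziemer \cite{SZ} showed that a Sobolev function on an arbitrary open set of $\R^n$ has zero
boundary values if its inner averages vanish at quasi-every boundary point. Balogh and Cs\"ornyei \cite{BC}
deduced the Sobolev regularity of a continuous function from its lower pointwise Lipschitz number;
see \cite{Zu,WZ} for metric spaces. Koskela \cite{Ko} gave porosity conditions for a closed set to be removable;
see \cite{KST} for metric spaces.

In a metric measure space $(X,d,\mu)$, the standard hypotheses for studying the Newton-Sobolev space
$N^{1,p}$ are completeness, doubling, and a $(1,p)$-Poincar\'e inequality.
However, the sharpest results of the above three types have required a $(1,1)$-Poincar\'e inequality.
This applies to the Swanson--Ziemer theorem of Kinnunen--Korte--Shanmugalingam--Tuominen \cite{KKST}
(their isoperimetric hypothesis was verified in \cite{L-Fed}), to Lahti's removability theorem in terms of
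capacitary density \cite{L-rem}, and to the recent characterization of $N^{1,p}$ by
generalized Lipschitz numbers due to Lahti--Li \cite{LL}.
These results rest on Federer's criterion for finite perimeter and its variants, which belong to the case $p=1$.
To our knowledge, it has been an open problem whether they have counterparts under the $(1,p)$-Poincar\'e inequality alone.
There are, for example, Sierpi\'nski carpets that support this inequality for every $p>1$ but not for $p=1$, see \cite{MTW}.

In this paper we solve the problem for all $1<p<\infty$. The guiding idea comes from Lahti's work \cite{L-rough} on rough traces:
to control a function on a large irregular set, it suffices to examine the points where its level sets have
\emph{lower} density above a fixed threshold $\beta$. There the idea is carried out level by level, by means of the coarea formula and the
strong boundary criterion of \cite{L-newFed}. These tools do not suffice in our setting, see Example \ref{ex:bowtie}.
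We therefore apply the idea to all levels at once. For a measurable function $u$ and a ball $B$, let
\[
\osc_{\beta}(u,B):=\inf\left\{b-a\colon a\le b,\ \mu(B\setminus\{a\le u\le b\})\le\beta\mu(B)\right\}.
\]
This is a form of the local oscillation of John and Str\"omberg, see \cite{St}. Put
\[
\lip_{\beta}u(x):=\liminf_{r\to 0}\frac{\osc_{\beta}(u,B(x,r))}{r}.
\]
We say that a measure $\nu$ \emph{controls} $u$ at $x$ if there is $1\le K<\infty$, depending on $x$, such that
\begin{equation}\label{eq:control}
\osc_{\beta}(u,B(x,r))\le Kr\left(\frac{\nu(B(x,Kr))}{\mu(B(x,r))}\right)^{1/p}
\quad\textrm{for arbitrarily small }r>0.
\end{equation}
For instance, $\mu$ controls $u$ wherever $\lip_\beta u<\infty$.

We can now state the main theorem. Here $\theta_*$ is the lower density and ``q.e.'' refers to the $p$-capacity;
the remaining notation is explained in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
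Let $1<p<\infty$, and let $X$ be complete, with $\mu$ doubling and supporting a $(1,p)$-Poincar\'e inequality.
There are $0<\beta<1/2$ and $c>0$, depending only on $p$ and the doubling and Poincar\'e constants, such that
the following hold for every open $\Om\subset X$.
\begin{enumerate}[(1)]
\item A measurable function $u\colon\Om\to\R$ has a representative in $N^{1,p}_{\loc}(\Om)$ if and only if
$\lip_\beta u\le g$ a.e. for some $g\in L^p_{\loc}(\Om)$, and some Radon measure on $\Om$ controls $u$ at q.e. point of $\Om$.
\item A function $u\in N^{1,p}(\Om)$ belongs to $N_0^{1,p}(\Om)$ if and only if at q.e. $x\in\partial\Om$,
\[
\theta_*(\{|u|>\delta\},x)<\beta\quad\textrm{for all }\delta>0.
\]
\item A closed set $F\subset X$ with $\mu(F)=0$ is removable for $N^{1,p}$ if at q.e. $x\in F$,
\[
\liminf_{r\to 0}\frac{r^p\rcapa_p(F\cap B(x,r),B(x,2r))}{\mu(B(x,r))}<c.
\]
\end{enumerate}
\end{theorem}

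No continuity is assumed in Claim (1), and the good scales may vary arbitrarily from point to point.
By comparison, the criterion of \cite{LL} involves all small scales, and only sets of small relative $1$-capacity may be
disregarded there. We do not treat $p=1$, nor the larger exceptional sets that are admissible
under a $(1,1)$-Poincar\'e inequality.

One might hope to prove Claim (1) by checking absolute continuity on one curve at a time. Indeed, Federer's original criterion
\cite[Section 4.5.11]{Fed} only counts the intersections of the measure-theoretic boundary with almost every line.
Chleb\'ik \cite{Ch} studied how far the boundary can be reduced in such criteria, and his question about lower densities
and Hausdorff measure was answered affirmatively in \cite{L-newFed}. For the integralgeometric measure the answer turns out to be negative.

\begin{theorem}\label{thm:lines}
There is a bounded measurable set $E\subset\R^2$ of infinite perimeter such that almost every line misses the set
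\[
\{x\in\R^2\colon \theta_*(E,x)>0\textrm{ and }\theta_*(\R^2\setminus E,x)>0\}.
\]
In fact, a typical measurable subset of the unit square, in the sense of Baire, is such a set.
\end{theorem}

Claim (1) of Theorem \ref{thm:main} is proved in Section \ref{sec:criterion}, and Claims (2) and (3) are derived from it in
Section \ref{sec:applications}. Theorem \ref{thm:lines} is proved in Section \ref{sec:lines}.

\section{Preliminaries}\label{sec:prelim}

Here we fix the notation and collect the known results that will be used. Our general references are \cite{BB,HKST}.

Let $1<p<\infty$. The metric space $(X,d)$ is complete and has more than one point, and $\mu$ is a Borel regular measure with
$0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls $B$. Balls are open, and $aB:=B(x,ar)$ if $B=B(x,r)$.
Closed bounded subsets of $X$ are then compact. Curves are rectifiable and parametrized by arc-length, and
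$\ell_\gamma$ is the length of $\gamma$. A Borel function $g\ge0$ is an upper gradient of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant curve $\gamma$ with end points $x,y$.

For open $\Om\subset X$, the space $N^{1,p}(\Om)$ consists of the everywhere defined functions $u\in L^p(\Om)$ that have an upper gradient in $L^p(\Om)$.
Modulo functions of norm zero it is a Banach space under the norm $(\int_\Om|u|^p\,d\mu+\int_\Om g_u^p\,d\mu)^{1/p}$, where $g_u$ is the minimal
$p$-weak upper gradient. We write $u\in N_0^{1,p}(\Om)$ if the zero extension of $u$ is in $N^{1,p}(X)$.
A closed set $F$ with $\mu(F)=0$ is \emph{removable} for $N^{1,p}$ if every $u\in N^{1,p}(X\setminus F)$ agrees a.e. with a function in $N^{1,p}(X)$.

We assume the $(1,p)$-Poincar\'e inequality: for some $C_P,\lambda\ge1$,
\begin{equation}\label{eq:PI}
\fint_{B}|u-u_B|\,d\mu\le C_Pr\left(\fint_{\lambda B}g^p\,d\mu\right)^{1/p}
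\end{equation}
whenever $B$ is a ball of radius $r$, $u\in L^1_{\loc}(X)$, and $g$ is an upper gradient of $u$. Here $u_B:=\fint_Bu\,d\mu$ is the mean value.
Using a cutoff function, we see that \eqref{eq:PI} also holds for $u\in N^{1,p}(2\lambda B)$ and $g=g_u$.
We call $p,C_d,C_P,\lambda$ the \emph{data}, and the letter $C$ stands for constants that depend only on the data.

The space $X$ is quasiconvex, that is, any $x,y$ can be joined by a curve of length at most $Cd(x,y)$, see \cite[Theorem 4.32]{BB}.
By the theorem of Keith--Zhong \cite{KZ}, $X$ supports a $(1,q)$-Poincar\'e inequality for some $1\le q<p$, with $q$ and the constants depending
only on the data. We fix two further exponents $s,s'$, depending only on the data, with
\[
q<s<s'<p.
\]

The capacity $\capa_p(A)$ is the infimum of $\Vert v\Vert_{N^{1,p}(X)}^p$ over all $v$ with $v\ge1$ on $A$.
A property holds q.e. if it fails only in a set of zero capacity; such sets are $\mu$-null.
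The variational capacity $\rcapa_p(A,D)$ is the infimum of $\int_Xg_v^p\,d\mu$ over all $v\in N^{1,p}(X)$ with $v\ge1$ on $A$ and $v=0$ outside $D$.
In both infima (in the second one for $A\Subset D$ with $D$ open) we may require that $v\ge1$ in a neighborhood of $A$, see \cite[Theorems 5.31 and 6.19]{BB}.
A change on a set of zero capacity affects neither membership in $N^{1,p}$ nor $g_u$. If $u\in N^{1,p}_{\loc}(\Om)$, then
\begin{equation}\label{eq:Lebesgue}
\lim_{r\to0}\fint_{B(x,r)}|u-u(x)|\,d\mu=0\quad\textrm{for q.e. }x\in\Om,
\end{equation}
see \cite{KL} and \cite[Theorem 5.62]{BB}.
If $u,h\in L^p(B)$, $h\ge0$, and
\begin{equation}\label{eq:Hajlasz}
|u(x)-u(y)|\le d(x,y)(h(x)+h(y))
\end{equation}
for all $x,y\in B$ outside a null set, then $u$ has a representative in $N^{1,p}(B)$ with $g_u\le Ch$ a.e., see \cite{JSYY}.

The noncentered maximal function of a finite measure is $M\nu(x):=\sup_{B\ni x}\nu(B)/\mu(B)$, and similarly for functions.
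It is lower semicontinuous, and $M$ is of weak type $(1,1)$ and bounded on $L^a(X)$ for $a>1$.
We let $C_M\ge1$ be a bound, depending only on the data, for its norm on $L^{s/q}(X)$.

The lower density and the strong boundary of a measurable set $E$ are
\[
\theta_*(E,x):=\liminf_{r\to0}\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))},\qquad
\Sigma_\beta E:=\{\theta_*(E,\cdot)\ge\beta\}\cap\{\theta_*(X\setminus E,\cdot)\ge\beta\}.
\]
Level sets of a function on $\Om$ are understood to be subsets of $\Om$.

\begin{definition}
Let $u$ be a real-valued measurable function on a ball $B$, and let $0<\eta<1/2$. We call $[a,b]$ an \emph{$\eta$-interval} of $B$ if
$\mu(B\setminus\{a\le u\le b\})\le\eta\mu(B)$. Thus $\osc_\eta(u,B)$ is the infimum of the lengths of the $\eta$-intervals.
We denote by $m(B)$ the largest median of $u$ in $B$; both $B\cap\{u\ge m(B)\}$ and $B\cap\{u\le m(B)\}$ have measure at least $\mu(B)/2$.
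\end{definition}

\begin{lemma}\label{lem:osc}
The following hold.
\begin{enumerate}[(1)]
\item There is a shortest $\eta$-interval. If $u_i\to u$ a.e., then $\osc_\eta(u,B)\le\liminf_i\osc_\eta(u_i,B)$.
\item Let $J$ be an $\eta$-interval of $B$, and let $B'\subset B$ be a ball. If $\eta\mu(B)<\mu(B')/2$, then $m(B')\in J$.
If $\eta\mu(B)\le\eta'\mu(B')$, then $J$ is an $\eta'$-interval of $B'$.
\item If $\varphi\colon\R\to\R$ is $1$-Lipschitz and $u\in L^1(B)$, then
\[
\osc_\eta(\varphi\circ u,B)\le\osc_\eta(u,B)\le\frac2\eta\fint_B|u-u_B|\,d\mu.
\]
The first inequality does not require integrability.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[a_i,b_i]$ be $\eta$-intervals for $u_i$ with $b_i-a_i\to l<\infty$ and $a_i\to a\in[-\infty,\infty]$.
The points of $B$ lying in infinitely many of the sets $\{a_i\le u_i\le b_i\}$ form a set of measure at least $(1-\eta)\mu(B)$,
and $a\le u\le a+l$ a.e. there. Hence $a$ is finite and $[a,a+l]$ is an $\eta$-interval for $u$. This gives both parts of (1).
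Part (2) follows from the definitions, and so does (3), with the help of Chebyshev's inequality.
\end{proof}

We fix $\alpha:=1/(4C_d^2)$. By Lemma \ref{lem:osc}(2),
\begin{equation}\label{eq:medians}
|m(B(x,2r))-m(B(y,r))|\le\osc_\alpha(u,B(x,2r))\quad\textrm{whenever }d(x,y)\le r.
\end{equation}
Moreover, $m(B(x,r))\to u(x)$ as $r\to0$ for a.e. $x$, by the Lebesgue density theorem.\\

\emph{In Sections \ref{sec:criterion} and \ref{sec:applications}, the standing assumptions are that $1<p<\infty$, $X$ is complete,
$\mu$ is doubling, and \eqref{eq:PI} holds.}

\section{Regularity from one sequence of scales}\label{sec:criterion}

This section contains the proof of Claim (1) of Theorem \ref{thm:main}. Let us first see why it cannot be reduced to the theory of sets of finite perimeter.

\begin{example}\label{ex:bowtie}
Let $X:=\{x\in\R^2\colon x_1x_2\ge0\}$, with the Euclidean metric and Lebesgue measure. This space supports a $(1,p)$-Poincar\'e inequality
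exactly when $p>2$, see \cite[Appendix A]{BB}. Let $E$ be the first quadrant. Its boundary in $X$ is a single point, of zero codimension one Hausdorff
measure, and $E$ has zero perimeter. Nevertheless $\chi_E$ has no representative in $N^{1,p}_{\loc}(X)$ for $p>2$, since the representative would be constant by \eqref{eq:PI}.
Thus even the best possible information on the perimeters of level sets does not imply Sobolev regularity.
\end{example}

We need two lemmas on curves. The first is a standard consequence of the Poincar\'e inequality; compare \cite{EB}.

\begin{lemma}\label{lem:curve}
There is $L\ge1$, depending only on the data, with the following property. If $w\colon X\to(0,\infty)$ is a bounded Borel function with
$M(w^q)\le2C_Mw^q$ everywhere, then any two distinct points $x,y$ are joined by a curve $\gamma$ with
\[
\ell_\gamma\le Ld(x,y)\quad\textrm{and}\quad\int_\gamma w\,ds\le Ld(x,y)(w(x)+w(y)).
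\]
\end{lemma}
\begin{proof}
Put $a:=w(x)+w(y)$, and let $v(z)$ be the infimum of $\int_\gamma(w+a)\,ds$ over all curves from $x$ to $z$.
By quasiconvexity $v$ is Lipschitz, and $w+a$ is an upper gradient of $v$. Applying the $(1,q)$-Poincar\'e inequality to dyadic balls shrinking to $x$ and to $y$, we get
\[
v(y)=|v(y)-v(x)|\le Cd(x,y)\sum_{z\in\{x,y\}}\big(M((w+a)^q)(z)\big)^{1/q}\le Cd(x,y)a.
\]
A nearly optimal curve for $v(y)$ satisfies both estimates.
\end{proof}

The second lemma sums increments along an interval, when neighboring points may come with very different scales.
No measurability of $f$ or $\rho$ is needed.

\begin{lemma}\label{lem:interval}
Let $f,\rho,H$ be real-valued functions on $[0,l]$, where $\rho$ takes finitely many values, all positive, and $H\ge0$ is bounded and Borel. Suppose that
\[
|f(t)-f(t')|\le\rho(t)H(t')\quad\textrm{whenever }\rho(t')\le\rho(t)\textrm{ and }|t-t'|\le2\rho(t).
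\]
Then
\[
|f(0)-f(l)|\le C\int_0^lH\,dt+(\max\rho)(H(0)+H(l)).
\]
\end{lemma}
\begin{proof}
Extend $H$ by zero, and let $H^*$ be the square of the noncentered maximal function of $\sqrt H$ on $\R$. Then $\int H^*\,dt\le C\int H\,dt$.
It is enough to show that for every $[a,b]\subset[0,l]$, with $R:=\max_{[a,b]}\rho$,
\begin{equation}\label{eq:induction}
|f(a)-f(b)|\le8\int_a^bH^*\,d\tau+R(H(a)+H(b)).
\end{equation}
We use induction on the integer part of $(b-a)/\min_{[0,l]}\rho$. Choose $t\in[a,b]$ with $\rho(t)=R$. We claim that
\begin{equation}\label{eq:half}
|f(t)-f(b)|\le8\int_t^bH^*\,d\tau+RH(b).
\end{equation}
If $b-t\le2R$, which is always so in the base case, this follows from the hypothesis. Otherwise choose $t'\in[t+R,t+2R]$ at which $\sqrt H$ does not exceed its mean
over this interval. Then $H(t')\le4H^*(\tau)$ for all $\tau\in(t,t+2R)$, and so $RH(t')\le4\int_t^{t'}H^*\,d\tau$.
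The induction hypothesis applies to $[t',b]$, and we get
\[
|f(t)-f(b)|\le RH(t')+8\int_{t'}^bH^*\,d\tau+R(H(t')+H(b)).
\]
This proves \eqref{eq:half}. Adding the symmetric estimate for $[a,t]$ gives \eqref{eq:induction}.
\end{proof}

The next proposition is the core of the paper, and it determines the constant $\beta$.

\begin{proposition}\label{prop:core}
There are $0<\beta<1/2$ and $\sigma\ge1$, depending only on the data, such that the following holds.
Let $B_0=B(x_0,r_0)$, let $u$ be bounded and measurable on $\sigma B_0$, and let $h\in L^s(X)$ be a nonnegative Borel function.
Suppose that for every $x\in\sigma B_0$,
\begin{equation}\label{eq:good}
\osc_\beta(u,B(x,r))\le r\inf_{B(x,r)}h\quad\textrm{for arbitrarily small }r>0.
\end{equation}
Then
\[
\osc_\alpha(u,B_0)\le Cr_0\left(\frac1{\mu(B_0)}\int_Xh^s\,d\mu\right)^{1/s}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda:=3L$ and $\sigma:=2\Lambda+4$, and take $C_1\ge1$, depending only on the data, with $\mu(\sigma B)\le C_1\mu(B)$ for all balls.
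At the end we will choose $n\in\N$ depending only on the data. Put
\[
\eta:=\tfrac12\alpha C_d^{-n-3},\qquad\beta:=\eta/C_1.
\]
Until then, the constants $C$ are independent of $n$.

After adding a small multiple of $\chi_{B_0}$ to $h$, we may assume that $\Vert h\Vert_{L^s(X)}>0$. Following Rubio de Francia \cite{RdF}, define $w$ by
\[
w^q:=\sum_{j=0}^\infty(2C_M)^{-j}M^j(h^q),
\]
where $M^j$ is the $j$th iterate of $M$. Then $w$ is Borel, and
\begin{equation}\label{eq:w}
h\le w\quad\textrm{and}\quad M(w^q)\le2C_Mw^q\quad\textrm{everywhere},\qquad\Vert w\Vert_{L^s(X)}\le2\Vert h\Vert_{L^s(X)}.
\end{equation}
Write $W(B):=\inf_Bw$. For every ball $B$ we have $0<W(B)<\infty$ and
\begin{equation}\label{eq:A1}
\fint_Bw^q\,d\mu\le2C_MW(B)^q.
\end{equation}

Let $r_k:=2^{-k}r_0$. For $x\in2\Lambda B_0$ and $k\ge1$, we call the pair $(x,k)$ \emph{flat} if
\begin{equation}\label{eq:flat}
\osc_\eta(u,B(x,3r_k))\le2\sigma r_kW(B(x,3r_k)).
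\end{equation}
Let $\mathcal T$ consist of the last terms of all finite sequences $(x_0,0),(x_1,1),\dots,(x_k,k)$, $k\ge0$, in which
\[
d(x_j,x_{j-1})<\Lambda r_{j-1}\quad\textrm{and}\quad(x_j,j)\textrm{ is not flat},\qquad1\le j\le k.
\]
Summing the distances, we see that $B(x,\Lambda r_k)\subset2\Lambda B_0$ for all $(x,k)\in\mathcal T$.

\medskip
\emph{Step 1. There is $k_*\in\N$ such that $k<k_*$ for all $(x,k)\in\mathcal T$.}
Otherwise, by compactness there are $(z_i,k_i)\in\mathcal T$ with $k_i\to\infty$ and $z_i\to z\in\sigma B_0$.
Given $j\ge1$, choose $i$ with $k_i\ge j$ and $d(z_i,z)<r_j$. Let $(y_j,j)$ be the corresponding term of a sequence ending at $(z_i,k_i)$.
This pair is not flat, and $d(y_j,z)<(2\Lambda+1)r_j$.

Now take a small $r$ satisfying \eqref{eq:good} at $z$, and $j\ge1$ with $\sigma r_j\le r<2\sigma r_j$. Then
\[
B(y_j,3r_j)\subset B(z,r)\subset B(y_j,3\sigma r_j),
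\]
so that $\beta\mu(B(z,r))\le\eta\mu(B(y_j,3r_j))$. By Lemma \ref{lem:osc}(2),
\[
\osc_\eta(u,B(y_j,3r_j))\le\osc_\beta(u,B(z,r))\le r\inf_{B(z,r)}h\le2\sigma r_jW(B(y_j,3r_j)).
\]
Thus $(y_j,j)$ is flat, a contradiction.

Since $u$ is bounded and $W(\sigma B_0)>0$, it follows that
\[
A:=\sup_{(x,k)\in\mathcal T}\frac{\osc_\alpha(u,B(x,r_k))}{r_kW(B(x,r_k))}<\infty.
\]
Put $A':=2\sigma+2^{1-n}A$. Our goal is to show that $A\le CA'$. In Steps 2--4 we fix $(x,k)\in\mathcal T$ and write $B:=B(x,r_k)$.

\medskip
\emph{Step 2. Comparing first flat balls.}
For $z\in\Lambda B$, let $\kappa(z)$ be the least $j>k$ for which $(z,j)$ is flat. By the definition of $\mathcal T$,
\begin{equation}\label{eq:above}
(z,j)\in\mathcal T\quad\textrm{for }k<j<\kappa(z).
\end{equation}
In particular, $\kappa(z)\le k_*$. Define
\[
\rho(z):=r_{\kappa(z)},\qquad f(z):=m(B(z,\rho(z))),\qquad\widetilde w:=\min\{w,T\},
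\]
where $T:=1+2\sup|u|/r_{k_*}$. We claim that for $z,z'\in\Lambda B$,
\begin{equation}\label{eq:junction}
|f(z)-f(z')|\le A'\rho(z)\widetilde w(z')\quad\textrm{if }\rho(z')\le\rho(z)\textrm{ and }d(z,z')\le2\rho(z).
\end{equation}
This is clear if $w(z')>T$, so we can assume that $\widetilde w(z')=w(z')$.
Let $j:=\kappa(z)$ and $i:=\min\{\kappa(z'),j+n\}$, so that $j\le i\le j+n$. We have
\[
B(z',r_i)\subset B(z,3r_j)\subset B(z',2^{n+3}r_i).
\]
By Lemma \ref{lem:osc}(2) and the choice of $\eta$, every $\eta$-interval of $B(z,3r_j)$ contains both $f(z)$ and $m(B(z',r_i))$. As $(z,j)$ is flat, we obtain
\[
|f(z)-m(B(z',r_i))|\le2\sigma r_jw(z').
\]
If $i=\kappa(z')$, we are done. Otherwise $i=j+n$, and \eqref{eq:medians} and \eqref{eq:above} give
\[
|m(B(z',r_i))-f(z')|\le\sum_{l=i}^{\kappa(z')-1}\osc_\alpha(u,B(z',r_l))\le\sum_{l=j+n}^\infty Ar_lw(z')=2^{1-n}Ar_jw(z').
\]
This proves \eqref{eq:junction}.

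\medskip
\emph{Step 3. Summing along a curve.}
By \eqref{eq:w}, the function $\widetilde w$ satisfies the hypothesis of Lemma \ref{lem:curve}. For distinct $z,z'\in B$, let $\gamma$ be the curve given by that lemma.
It has length less than $2Lr_k$, so it lies in $\Lambda B$. Since $\gamma$ is $1$-Lipschitz, \eqref{eq:junction} allows us to apply Lemma \ref{lem:interval}
to $f\circ\gamma$, $\rho\circ\gamma$ and $H=A'\widetilde w\circ\gamma$. We get
\begin{equation}\label{eq:f}
|f(z)-f(z')|\le CA'r_k(w(z)+w(z'))\quad\textrm{for all }z,z'\in B.
\end{equation}

\medskip
\emph{Step 4. Returning to $u$.}
The balls $B(z,\rho(z))$, $z\in B$, have finitely many different radii. Selecting them greedily in order of decreasing radius, we find finitely many disjoint balls
$B_i=B(z_i,\rho(z_i))\subset2B$ such that every $z\in B$ has an index $i$ with
\begin{equation}\label{eq:Vitali}
\rho(z)\le\rho(z_i)\quad\textrm{and}\quad d(z,z_i)<2\rho(z_i).
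\end{equation}
Let $J_i$ be a shortest $\eta$-interval of $3B_i$, and let $D_i:=\{y\in3B_i\colon u(y)\notin J_i\}$. Then
\[
\sum_i\mu(D_i)\le\eta C_d^2\sum_i\mu(B_i)\le\eta C_d^3\mu(B)\le\tfrac12\alpha\mu(B).
\]
Suppose $z\in B\setminus\bigcup_iD_i$, and take $i$ as in \eqref{eq:Vitali}. Both $u(z)$ and $f(z_i)$ lie in $J_i$, whose length is at most
$2\sigma\rho(z_i)w(z)$ by \eqref{eq:flat}. Together with \eqref{eq:junction}, this yields
\begin{equation}\label{eq:uf}
|u(z)-f(z)|\le2A'\rho(z_i)w(z)\le A'r_kw(z).
\end{equation}
By \eqref{eq:A1} and Chebyshev's inequality, $w\le(4C_M/\alpha)^{1/q}W(B)$ in $B$, outside a set of measure at most $\alpha\mu(B)/2$.
Hence \eqref{eq:f} and \eqref{eq:uf} provide a measurable set $G\subset B$ with $\mu(B\setminus G)\le\alpha\mu(B)$ such that
\[
|u(z)-u(z')|\le C_2A'r_kW(B)\quad\textrm{for all }z,z'\in G.
\]
Here $C_2$ depends on the data but not on $n$. Thus $\osc_\alpha(u,B)\le C_2A'r_kW(B)$.

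\medskip
Taking the supremum over $\mathcal T$, we arrive at
\[
A\le C_2(2\sigma+2^{1-n}A).
\]
Now choose $n$ so that $2^{1-n}C_2\le1/2$. Since $A$ is finite, we get $A\le4\sigma C_2$. As $(x_0,0)\in\mathcal T$, it follows that
\[
\osc_\alpha(u,B_0)\le Cr_0W(B_0)\le Cr_0\left(\fint_{B_0}w^s\,d\mu\right)^{1/s},
\]
and \eqref{eq:w} completes the proof.
\end{proof}

\begin{remark}
In Step 1, unbounded depth produces a point near which $u$ oscillates at every scale. This is the analogue for functions of a strong boundary point,
and the nested construction resembles that of such points in \cite{L-newFed}.
Once these points are excluded, the best constant $A$ is finite and can be absorbed. The absorption of a best constant is also used in
\cite{KZ,EB}. Here the gain comes from disregarding only a small proportion of each flat ball, so that $A$ is needed only $n$ scales further down.
\end{remark}

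From now on, $\beta$ and $\sigma$ are the constants of Proposition \ref{prop:core}. Exceptional sets will be handled by the following lemma.

\begin{lemma}\label{lem:polar}
If $\capa_p(P)=0$, then there is a finite measure $\nu_0$ such that for every $x\in P$,
\[
\nu_0(B(x,r))>r^{-s'}\mu(B(x,r))\quad\textrm{for arbitrarily small }r>0.
\]
\end{lemma}
\begin{proof}
Choose nonnegative $v_i$ with $\Vert v_i\Vert_{N^{1,p}(X)}<2^{-i}$ and $v_i\ge1$ in a neighborhood of $P$. Let $v:=\sum_iv_i\in N^{1,p}(X)$ and $d\nu_0:=g_v^p\,d\mu$.
For $x\in P$ we have $v_{B(x,r)}\to\infty$ as $r\to0$. If the claim failed at $x$, then \eqref{eq:PI} would give
$|v_{B(x,r)}-v_{B(x,r/2)}|\le Cr^{1-s'/p}$ for all small $r$. This is summable over dyadic $r$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:oscillation}
Let $\Om\subset X$ be open and let $u\colon\Om\to\R$ be measurable. Suppose that $\lip_\beta u\le g$ a.e., where $g\in L^p_{\loc}(\Om)$, and that a Radon measure $\nu$
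controls $u$ at q.e. point of $\Om$. Then
\begin{equation}\label{eq:star}
\osc_\alpha(u,B(x,r))\le Cr\left(\fint_{B(x,\sigma r)}g^s\,d\mu\right)^{1/s}\quad\textrm{whenever }B(x,\sigma r)\Subset\Om.
\end{equation}
\end{proposition}
\begin{proof}
By parts (3) and (1) of Lemma \ref{lem:osc}, the hypotheses pass to truncations of $u$ and the conclusion passes to their limit. So we can assume that $u$ is bounded.
Let $U:=B(x,\sigma r)$, let $P$ be the set where $\nu$ does not control $u$, and take $\nu_0$ from Lemma \ref{lem:polar}. Define
\[
\phi:=1+\big(M(\nu|_U+\nu_0)\big)^{1/s'}.
\]
By the weak type estimate and $s<s'$, we have $\phi\in L^s(U)$. For every $y\in U$ there is $j(y)\in\N$ such that
\begin{equation}\label{eq:phi}
\osc_\beta(u,B(y,t))\le j(y)\,t\inf_{B(y,t)}\phi\quad\textrm{for arbitrarily small }t>0.
\end{equation}
For $y\notin P$ this follows from \eqref{eq:control}, the doubling property, and $s'<p$. For $y\in P$ it holds because $u$ is bounded and
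$t\phi\ge1$ on $B(y,t)$ for the radii given by Lemma \ref{lem:polar}.

Let $\eps>0$, and let $N\subset U$ be a null set outside of which $\lip_\beta u\le g<\infty$. Choose open sets $G_j$ with $N\subset G_j\subset U$ and
$\Vert j\phi\Vert_{L^s(G_j)}<2^{-j}\eps$. By the Vitali--Carath\'eodory theorem, there is a lower semicontinuous $\widetilde g\ge g+\eps$ on $U$ with
$\Vert\widetilde g\Vert_{L^s(U)}\le\Vert g+\eps\Vert_{L^s(U)}+\eps$. Put
\[
h:=\widetilde g\chi_U+\sum_{j=1}^\infty j\phi\chi_{G_j}.
\]
Condition \eqref{eq:good} holds at the points of $N$ by \eqref{eq:phi}. It holds at the other points of $U$ since there $\lip_\beta u<\widetilde g$, and $\widetilde g$ is lower semicontinuous.
Now apply Proposition \ref{prop:core} and let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:Sobolev}
If a measurable function $u\colon\Om\to\R$ satisfies \eqref{eq:star} with $g\in L^p_{\loc}(\Om)$, then $u$ has a representative in $N^{1,p}_{\loc}(\Om)$, and $g_u\le Cg$ a.e.
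\end{lemma}
\begin{proof}
Let $B$ be a ball with $5\sigma B\Subset\Om$, and let $h:=(M(g^s\chi_{5\sigma B}))^{1/s}$. As $s<p$, we have $\Vert h\Vert_{L^p(X)}\le C\Vert g\Vert_{L^p(5\sigma B)}$.
Take distinct $x,y\in B$ at which the medians converge to $u$, and let $r:=d(x,y)$. Summing \eqref{eq:medians} over the balls $B(x,2^{1-l}r)$ and $B(y,2^{-l}r)$, $l\ge0$,
and using \eqref{eq:star}, we get \eqref{eq:Hajlasz} with $Ch$ in place of $h$. In particular $u\in L^p(B)$, and so $u$ has a representative in $N^{1,p}(B)$ with
\[
\int_Bg_u^p\,d\mu\le C\int_{5\sigma B}g^p\,d\mu.
\]
By \eqref{eq:Lebesgue}, each of these representatives agrees q.e. with $x\mapsto\limsup_{r\to0}u_{B(x,r)}$, which therefore belongs to $N^{1,p}_{\loc}(\Om)$.
Letting $B$ shrink to a Lebesgue point of $g_u^p$ and $g^p$ gives $g_u\le Cg$ a.e.
\end{proof}

We record the simple converse as well. If $u\in N^{1,p}_{\loc}(\Om)$, then by Lemma \ref{lem:osc}(3) and \eqref{eq:PI},
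\begin{equation}\label{eq:converse}
\osc_\beta(u,B(x,r))\le Cr\left(\fint_{B(x,\lambda r)}g_u^p\,d\mu\right)^{1/p}\quad\textrm{for all }x\in\Om\textrm{ and small }r.
\end{equation}
Thus $g_u^p\,d\mu$ controls $u$ everywhere in $\Om$, and $\lip_\beta u\le Cg_u$ a.e.

\section{Zero boundary values and removability}\label{sec:applications}

We turn to the two applications. In both of them, \eqref{eq:converse} takes care of the points in an open set, and one sequence of scales suffices on its boundary.
The first proposition contains Claim (2) of Theorem \ref{thm:main}. Its condition (2) is the one used in \cite{SZ,KKST}.

\begin{proposition}\label{prop:zero}
Let $\Om\subset X$ be open and let $u\in N^{1,p}(\Om)$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $u\in N_0^{1,p}(\Om)$;
\item $\displaystyle\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{\Om\cap B(x,r)}|u|\,d\mu=0$ at q.e. $x\in\partial\Om$;
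\item at q.e. $x\in\partial\Om$, we have $\theta_*(\{|u|>\delta\},x)<\beta$ for all $\delta>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$: Apply \eqref{eq:Lebesgue} to the zero extension.

$(2)\Rightarrow(3)$: Use Chebyshev's inequality.

$(3)\Rightarrow(1)$: Since $u$ is finite q.e., we can assume that it is real-valued. Let $u_0$ be its zero extension to $X$, and for $\delta>0$ let
\[
v_\delta:=\sgn(u_0)\max\{|u_0|-\delta,0\}.
\]
At the points of $\Om$, the estimate \eqref{eq:converse} holds with $v_\delta$ on the left-hand side, by Lemma \ref{lem:osc}(3).
At every $x\notin\overline\Om$ and at q.e. $x\in\partial\Om$, the set $\{0\}$ is a $\beta$-interval of $B(x,r)$ for $v_\delta$, for arbitrarily small $r$.
Hence Proposition \ref{prop:oscillation} applies to $v_\delta$ in all of $X$, with $g=Cg_u\chi_\Om$ and $d\nu=g_u^p\chi_\Om\,d\mu$.
Letting $\delta\to0$ and using Lemma \ref{lem:osc}(1), we see that $u_0$ satisfies \eqref{eq:star}.
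By Lemma \ref{lem:Sobolev}, $u_0$ agrees a.e. with some $\widetilde u\in N^{1,p}(X)$.

By \eqref{eq:Lebesgue}, $\widetilde u=u_0$ q.e. in $X\setminus\partial\Om$. If $x\in\partial\Om$ is a Lebesgue point of $\widetilde u$ with $\widetilde u(x)\ne0$,
then $\{|u|>|\widetilde u(x)|/2\}$ has density one at $x$. By (3) and \eqref{eq:Lebesgue}, it follows that $\widetilde u=0$ q.e. on $\partial\Om$.
Thus $u_0=\widetilde u$ q.e., and $u_0\in N^{1,p}(X)$.
\end{proof}

Removability is known to be equivalent to a Poincar\'e inequality on the complement, uniformly over all balls, see \cite{Ko,BBL}.
We show that a single sequence of balls at each point is enough, with no uniformity in the constants.

\begin{proposition}\label{prop:removable}
A closed set $F\subset X$ with $\mu(F)=0$ is removable for $N^{1,p}$ if and only if for q.e. $x\in F$ there are $1\le K<\infty$ and arbitrarily small $r>0$ such that
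\begin{equation}\label{eq:rem}
\osc_\beta(u,B(x,r))\le Kr\left(\fint_{B(x,Kr)}g_u^p\,d\mu\right)^{1/p}\quad\textrm{for all }u\in N^{1,p}(X\setminus F).
\end{equation}
Moreover, there is $c>0$, depending only on the data, such that this holds at every $x\in F$ with
\begin{equation}\label{eq:cap}
\liminf_{R\to0}\frac{R^p\rcapa_p(F\cap B(x,R),B(x,2R))}{\mu(B(x,R))}<c.
\end{equation}
\end{proposition}
\begin{proof}
If $F$ is removable, then \eqref{eq:rem} follows from Lemma \ref{lem:osc}(3) and \eqref{eq:PI} applied to the extension, whose minimal $p$-weak upper gradient equals $g_u$ a.e.
Conversely, let $u\in N^{1,p}(X\setminus F)$, and make it real-valued on $X$ by redefining it on a null set.
By \eqref{eq:converse} and \eqref{eq:rem}, the measure $g_u^p\,d\mu$ controls $u$ q.e. in $X$, and $\lip_\beta u\le Cg_u$ a.e.
Proposition \ref{prop:oscillation} and Lemma \ref{lem:Sobolev} provide a representative in $N^{1,p}(X)$.

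Now assume \eqref{eq:cap}, and take a small $R$ for which the ratio is less than $c$. Put $r:=R/(2\lambda)$ and $B:=B(x,r)$.
There is $\psi\in N^{1,p}(X)$ with $0\le\psi\le1$, equal to $1$ in a neighborhood of $F\cap B(x,R)$ and to $0$ outside $B(x,2R)$, such that
\begin{equation}\label{eq:psi}
\int_X\psi^p\,d\mu\le Cr^p\int_Xg_\psi^p\,d\mu\le Cc\mu(B).
\end{equation}
The first inequality is the Sobolev inequality for functions with zero boundary values, see \cite[Theorem 5.51]{BB}.

Let $u\in N^{1,p}(X\setminus F)$. Choose $a\le b$ such that $\{u<a\}$ and $\{u>b\}$ each occupy at most the proportion $\beta/2$ of $B$, while $\{u\le a\}$ and $\{u\ge b\}$
each occupy at least this proportion. Then $\osc_\beta(u,B)\le b-a$, so we can assume that $a<b$. The function
\[
v:=(1-\psi)\min\left\{1,\frac{\max\{u-a,0\}}{b-a}\right\}
\]
vanishes near $F\cap B(x,R)$. Thus $v\in N^{1,p}(2\lambda B)$, with $g_v\le g_u/(b-a)+g_\psi$.
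We have $v=0$ on the proportion $\beta/2$ of $B$ at least. If $c$ is small, then by \eqref{eq:psi} also $v\ge1/2$ on the proportion $\beta/4$ at least.
Therefore \eqref{eq:PI} and \eqref{eq:psi} give
\[
\frac\beta{16}\le\fint_B|v-v_B|\,d\mu\le\frac{C_Pr}{b-a}\left(\fint_{\lambda B}g_u^p\,d\mu\right)^{1/p}+Cc^{1/p}.
\]
For small $c$ the last term is at most $\beta/32$, and \eqref{eq:rem} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Claim (1), necessity follows from \eqref{eq:converse}, and sufficiency from Proposition \ref{prop:oscillation} and Lemma \ref{lem:Sobolev}.
Claims (2) and (3) are contained in Propositions \ref{prop:zero} and \ref{prop:removable}.
\end{proof}

\begin{remark}\label{rem:sets}
At every point outside $\Sigma_\beta E$, we have $\osc_\beta(\chi_E,B(x,r))=0$ for arbitrarily small $r$.
Taking $g=0$ and $\nu=0$ in Proposition \ref{prop:oscillation}, we find that $\capa_p(\Sigma_\beta E)>0$ unless $E$ or $X\setminus E$ is a null set.
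\end{remark}

\section{The strong boundary and lines}\label{sec:lines}

In this last section we prove Theorem \ref{thm:lines}. For the set $E$ obtained there, $\lip_\beta\chi_E$ vanishes at every point of almost every line,
although $\chi_E$ is not a Sobolev function. So the hypothesis of Theorem \ref{thm:main}(1) cannot be exploited on one curve at a time.
The construction adapts the Venetian blind method of Besicovitch, as in \cite{Fa}. For Baire category arguments of a similar kind, see \cite{Kor}.

We write $|E|$ for Lebesgue measure and $\mathcal H^1$ for length. Let $\mathcal M$ be the complete metric space of measurable subsets of $Q:=(0,1)^2$, modulo null sets,
with the distance $|E\triangle F|$. Fix $0<\eps<1/2$, and define the compact set
\[
Z(E)=Z_\eps(E):=\left\{x\in\R^2\colon\eps\le\frac{|E\cap B(x,r)|}{|B(x,r)|}\le1-\eps\ \textrm{ for all }0<r<\eps\right\}\subset\partial E.
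\]
The set in Theorem \ref{thm:lines} equals $\bigcup_{j\ge3}Z_{1/j}(E)$.

If $E_i\to E$ in $\mathcal M$, $x_i\in Z(E_i)$ and $x_i\to x$, then $x\in Z(E)$. Hence each neighborhood of $Z(E)$ contains $Z(E_i)$ for large $i$.
This has two consequences. First, if finite measures $\tau_i$ converge weakly to $\tau$, then
\begin{equation}\label{eq:usc}
\limsup_{i\to\infty}\tau_i(Z(E_i))\le\tau(Z(E)).
\end{equation}
Second, let $\pi_\theta$ be the orthogonal projection along $e_\theta:=(\cos\theta,\sin\theta)$. Then for every interval $I\subset[0,\pi]$, the function
\[
\Phi_I(E):=\int_I\mathcal H^1(\pi_\theta(Z(E)))\,d\theta
\]
is upper semicontinuous on $\mathcal M$. Indeed, the projections of the closed $t$-neighborhoods of $Z(E)$ decrease to those of $Z(E)$ as $t\to0$.

By a polygon we mean a finite union of closed triangles contained in $Q$. For a polygon $E$ with unit normal $n_E$, put
\[
\ell(E):=\mathcal H^1(Z(E)),\qquad\ell_\theta(E):=\int_{Z(E)}|n_E\cdot e_\theta|\,d\mathcal H^1.
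\]
For all $\theta,\theta'$ we have
\begin{equation}\label{eq:projection}
\mathcal H^1(\pi_\theta(Z(E)))\le\ell_\theta(E)\le\ell_{\theta'}(E)+|\theta-\theta'|\ell(E).
\end{equation}

\begin{lemma}\label{lem:fingers}
For every polygon $E$, every $\theta$ and every $\eta>0$, there is a polygon $F$ with
\[
|E\triangle F|<\eta,\qquad\ell_\theta(F)<\eta,\qquad\ell(F)<\ell(E)+\frac2\eps\ell_\theta(E)+\eta.
\]
\end{lemma}
\begin{proof}
Use coordinates in which $e_\theta$ is vertical. Call a polygon $F$ rectilinear if all its edges are vertical or horizontal, and let $V(F)$ and $H(F)$
be the lengths of the parts of $Z(F)$ on these two kinds of edges. Then $\ell_\theta(F)=H(F)$ and $\ell(F)=V(F)+H(F)$.

Let $E^a$ be the union of the squares of a grid of mesh $a$ whose centers lie in $E$. As $a\to0$, we have $E^a\to E$.
Outside an $O(a)$-neighborhood of the vertices of $E$, the boundary of $E^a$ consists of monotone staircases following the edges of $E$; inside, it has length $O(a)$.
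So the length measures on the horizontal and on the vertical edges of $E^a$ converge weakly to $|n_E\cdot e_\theta|\mathcal H^1|_{\partial E}$ and
$|n_E\cdot e_\theta^\perp|\mathcal H^1|_{\partial E}$, respectively. By \eqref{eq:usc},
\begin{equation}\label{eq:stairs}
\limsup_{a\to0}H(E^a)\le\ell_\theta(E),\qquad\limsup_{a\to0}V(E^a)\le\ell(E).
\end{equation}

Next let $F$ be any rectilinear polygon, and let $r:=a/\eps$. Along each horizontal edge, except within distance $\sqrt a$ of the vertices,
attach to $F$ outward pointing rectangles of width $a$ and height $r$, repeated with period $4r$. Call the result $F_a$. For small $a$ this is a rectilinear polygon,
and $|F_a\triangle F|=O(a)$.

If $x$ lies on the free horizontal side of one of the rectangles and $a$ is small, then $B(x,r)$ meets $F_a$ only in that rectangle. Thus
\[
|F_a\cap B(x,r)|\le ar<\eps|B(x,r)|,
\]
and $x\notin Z(F_a)$. Let $\tau_h$ and $\tau_v$ be the length measures on the horizontal and vertical edges of $F$.
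The length measure on the horizontal edges of $F_a$, with the free sides omitted, converges weakly to $(1-\eps/4)\tau_h$.
That on the vertical edges converges weakly to $\tau_v+\tau_h/2$. By \eqref{eq:usc},
\[
\limsup_{a\to0}H(F_a)\le\left(1-\frac\eps4\right)H(F),\qquad\limsup_{a\to0}V(F_a)\le V(F)+\frac12H(F).
\]
Up to arbitrarily small errors, this operation reduces $H$ by the factor $1-\eps/4$ and does not increase $V+2H/\eps$.
Starting from $E^a$ with $a$ small and repeating the operation finitely many times, we obtain the lemma from \eqref{eq:stairs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Fix a polygon $E_0$ and a large $n\in\N$. Let $\delta:=\pi/n$, $\theta_j:=j\delta$, and $I_j:=[\theta_{j-1},\theta_j]$.
For $j=1,\dots,n$, we obtain $E_j$ from $E_{j-1}$ by Lemma \ref{lem:fingers}, with $\theta=\theta_j$ and a number $\eta_j\le\delta/n$ to be specified.
By \eqref{eq:projection}, for $j\ge1$ we have
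\begin{equation}\label{eq:nearby}
\ell_\theta(E_j)\le\delta(1+\ell(E_j))\quad\textrm{whenever }|\theta-\theta_j|\le\delta.
\end{equation}
Using this with $\theta=\theta_{j+1}$, we get $1+\ell(E_{j+1})\le(1+3\delta/\eps)(1+\ell(E_j))$. Consequently
\[
1+\ell(E_j)\le S:=e^{3\pi/\eps}\big(5+(1+2/\eps)\ell(E_0)\big),\qquad1\le j\le n,
\]
where $S$ is independent of $n$. By \eqref{eq:projection} and \eqref{eq:nearby}, it follows that $\Phi_{I_j}(E_j)<2S\delta^2$.
By upper semicontinuity, we can choose each $\eta_j$ so small that also $\Phi_{I_i}(E_j)<2S\delta^2$ for all $i<j$. Then
\[
|E_n\triangle E_0|\le\delta\quad\textrm{and}\quad\Phi_{[0,\pi]}(E_n)<2\pi S\delta.
\]
Polygons are dense in $\mathcal M$, and $n$ was arbitrary. Hence the open set $\{\Phi_{[0,\pi]}<1/k\}$ is dense in $\mathcal M$ for every $k\in\N$.

Intersect these sets over all $k$ and all $\eps=1/j$, $j\ge3$. By Baire's theorem, for a typical $E\in\mathcal M$ we have $|E|>0$, and almost every line misses $\bigcup_jZ_{1/j}(E)$.
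If such a set had finite perimeter, then by De Giorgi's theorem its reduced boundary would be a rectifiable subset of $\Sigma_{1/2}E$ with positive length.
This subset would meet a family of lines of positive measure, a contradiction.
\end{proof}

\begin{thebibliography}{KKST}

\bibitem{BC}Z. M. Balogh and M. Cs\"ornyei,
\textit{Scaled-oscillation and regularity},
Proc. Amer. Math. Soc. 134 (2006), 2667--2675.

\bibitem{BB}A. Bj\"orn and J. Bj\"orn,
\textit{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BBL}A. Bj\"orn, J. Bj\"orn, and P. Lahti,
\textit{Removable sets for Newtonian Sobolev spaces and a characterization of $p$-path almost open sets},
Rev. Mat. Iberoam. 39 (2023), 1143--1180.

\bibitem{Ch}M. Chleb\'ik,
\textit{Going beyond variation of sets},
Nonlinear Anal. 153 (2017), 230--242.

\bibitem{EB}S. Eriksson-Bique,
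\textit{Alternative proof of Keith--Zhong self-improvement and connectivity},
Ann. Acad. Sci. Fenn. Math. 44 (2019), 407--425.

\bibitem{Fa}K. J. Falconer,
\textit{Sets with prescribed projections and Nikodym sets},
Proc. London Math. Soc. (3) 53 (1986), 48--64.

\bibitem{Fed}H. Federer,
\textit{Geometric measure theory},
Springer, New York, 1969.

\bibitem{HKST}J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson,
\textit{Sobolev spaces on metric measure spaces},
Cambridge University Press, Cambridge, 2015.

\bibitem{JSYY}R. Jiang, N. Shanmugalingam, D. Yang, and W. Yuan,
\textit{Haj\l asz gradients are upper gradients},
J. Math. Anal. Appl. 422 (2015), 397--407.

\bibitem{KZ}S. Keith and X. Zhong,
\textit{The Poincar\'e inequality is an open ended condition},
Ann. of Math. (2) 167 (2008), 575--599.

\bibitem{KKST}J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\textit{A characterization of Newtonian functions with zero boundary values},
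Calc. Var. Partial Differential Equations 43 (2012), 507--528.

\bibitem{KL}J. Kinnunen and V. Latvala,
\textit{Lebesgue points for Sobolev functions on metric spaces},
Rev. Mat. Iberoamericana 18 (2002), 685--700.

\bibitem{Kor}T. W. K\"orner,
\textit{Besicovitch via Baire},
Studia Math. 158 (2003), 65--78.

\bibitem{Ko}P. Koskela,
\textit{Removable sets for Sobolev spaces},
Ark. Mat. 37 (1999), 291--304.

\bibitem{KST}P. Koskela, N. Shanmugalingam, and H. Tuominen,
\textit{Removable sets for the Poincar\'e inequality on metric spaces},
Indiana Univ. Math. J. 49 (2000), 333--352.

\bibitem{L-newFed}P. Lahti,
\textit{A new Federer-type characterization of sets of finite perimeter in metric spaces},
Arch. Ration. Mech. Anal. 236 (2020), 801--838.

\bibitem{L-rem}P. Lahti,
\textit{Capacitary density and removable sets for Newton--Sobolev functions in metric spaces},
arXiv:2211.01235.

\bibitem{L-Fed}P. Lahti,
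\textit{Federer's characterization of sets of finite perimeter in metric spaces},
Anal. PDE 13 (2020), 1501--1519.

\bibitem{L-rough}P. Lahti,
\textit{On rough traces of BV functions},
arXiv:2107.06588.

\bibitem{LL}P. Lahti and Y. Li,
\textit{Lipschitz numbers and fine differentiability on metric measure spaces},
arXiv:2610.29359.

\bibitem{MTW}J. M. Mackay, J. T. Tyson, and K. Wildrick,
\textit{Modulus and Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets},
Geom. Funct. Anal. 23 (2013), 985--1034.

\bibitem{RdF}J. L. Rubio de Francia,
\textit{Factorization theory and $A_p$ weights},
Amer. J. Math. 106 (1984), 533--547.

\bibitem{St}J.-O. Str\"omberg,
\textit{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces},
Indiana Univ. Math. J. 28 (1979), 511--544.

\bibitem{SZ}D. Swanson and W. P. Ziemer,
\textit{Sobolev functions whose inner trace at the boundary is zero},
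Ark. Mat. 37 (1999), 373--380.

\bibitem{WZ}K. Wildrick and T. Z\"urcher,
\textit{Sharp differentiability results for the lower local Lipschitz constant and applications to non-embedding},
J. Geom. Anal. 25 (2015), 2590--2616.

\bibitem{Zu}T. Z\"urcher,
\textit{Local Lipschitz numbers and Sobolev spaces},
Michigan Math. J. 55 (2007), 561--574.

\end{thebibliography}
\end{document}
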